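# A short proof of Ueda's theorem on twisted affine Yangians and rectangular W-algebras of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda constructed a homomorphism from the twisted affine Yangian of type $C$ to the enveloping algebra of $\mathcal W^k(\mathfrak{so}(nl),(l^n))$ and showed that it is surjective for $k+(l-1)n-2\ne0$. We give a short proof by linearising the W-algebra at a central element of the Levi subalgebra. Generation in weights one and two then reduces to a Vandermonde determinant. We also show that the condition on $k$ is necessary for this homomorphism to be surjective.

## 1. Introduction

Throughout, $n\ge4$ and $l=2m\ge2$ are even, $k,\hbar\in\mathbb C$, and
$$\alpha=k+(l-1)n-2,\qquad \varepsilon_1=-\frac{\alpha\hbar}{n},\qquad \varepsilon_2=\hbar+\frac{\alpha\hbar}{n}.$$
Put $W=\mathcal W^k(\mathfrak{so}(nl),(l^n))$ and $TY=TY_{\varepsilon_1,\varepsilon_2}(\widehat{\mathfrak{sp}}(n))$. The definitions are recalled in §2.

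**Theorem.** *There is a continuous algebra homomorphism $\Phi\colon TY\to\mathcal U(W)$ which, for $\hbar\neq0$, is surjective if and only if $\alpha\ne0$.*

**Previous work.** Existence, and surjectivity for $\alpha\neq0$, form the main theorem of Ueda [U1]. The assumption $\hbar\ne0$ is tacit there: at $\hbar=0$ the map kills the generators $B_i$ defined below. To my knowledge, [U1] contains the only earlier proof; see [U2] for recent related work. The finite analogue is due to Brown [B]. The affine type $A$ analogue is due to Ueda [U0]. Kodera and Ueda [KU] reproved it using the coproduct and evaluation maps, following Brundan and Kleshchev [BK].

**What is new.** As in [KU, U1], we construct $\Phi$ from the coproduct and evaluation maps. As in [U1], we produce higher fields by repeated $(0)$-products and one $(1)$-product. The long computations of [U1] are replaced as follows.

- Generation in weights one and two, which occupies the appendix of [U1], follows from a linearisation (Lemma 1) and a Vandermonde determinant. The table of operator products in [U1] is not needed.
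- The weight two fields come from a telescoping sum. Their quantum corrections need not be computed, since by Schur's lemma the evaluation parameters absorb them.
- The term-by-term comparison of modes reduces to a calculation with one quadratic matrix polynomial.

We also treat the completions in full. We show that the Miura map embeds $\mathcal U(W)$ with closed image, and that $\Phi$ is onto and does not merely have dense image. The "only if" part of the theorem is not in [U1].

From [U1] we use only definitions. Apart from standard facts, we quote three results, marked (Q1)–(Q3), which are also inputs to [U1].

## 2. Definitions and quoted results

### Matrices

For $1\le a\le n$, put $a'=n+1-a$, and let $\theta_a=-1$ for $a\le n/2$ and $\theta_a=1$ otherwise. The map $E_{ab}^*=\theta_a\theta_bE_{b'a'}$ is the adjoint for a symplectic form on $\mathbb C^n$. Set
$$\mathfrak k=\{x^*=-x\}=\mathfrak{sp}_n,\qquad \mathfrak p=\{x^*=x\},\qquad \mathfrak m=\mathfrak p\cap\mathfrak{sl}_n .$$
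Since $n\ge4$, the summands of $\mathfrak{gl}_n=\mathfrak k\oplus\mathfrak m\oplus\mathbb C1$ are pairwise non-isomorphic simple $\mathfrak k$-modules. Moreover $[\mathfrak k,\mathfrak m]=\mathfrak m$ and $[\mathfrak m,\mathfrak m]=\mathfrak k$.

For $1\le i<n$, let $h_i=E_{ii}-E_{i+1,i+1}$. Then $y_i:=h_i-h_{n-i}\in\mathfrak m$ and $h_i+h_{n-i}\in\mathfrak k$.

### Completions and vertex algebras

The standard degreewise completion of a $\mathbb Z$-graded algebra $\mathcal A$ completes each $\mathcal A_d$ with respect to the subspaces $\sum_{r\ge N}\mathcal A_{d-r}\mathcal A_r$ [MNT, §1]. Degree-preserving homomorphisms extend continuously to completions. All closures are taken degreewise.

In each completed algebra below, $I_N$ denotes the closure of the left ideal generated by the elements of degree at least $N$. The $I_N$, $N\ge1$, define a complete Hausdorff topology in each degree.

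Our vertex algebras $A$ are graded by a weight $|a|\in\mathbb Z_{\ge0}$, with $A_0=\mathbb C|0\rangle$. The enveloping algebra $\mathcal U(A)$ [FZ, MNT] is topologically generated by the modes $a[s]=a_{(s+|a|-1)}$, of degree $s$. Its relations express each mode of $a_{(j)}b$ as a convergent series of products of a mode of $a$ and a mode of $b$. They include
$$[a[r],b[s]]=\sum_{j\ge0}\binom{r+|a|-1}{j}(a_{(j)}b)[r+s].\tag{1}$$

The *symbol* $\bar a$ is the class of $a$ in the (super)commutative algebra $R_A=A/A_{(-2)}A$. For a universal affine vertex algebra $A=V^\kappa(\mathfrak a)$, we have $A_1=\mathfrak a$ and $R_A=S(\mathfrak a)$. In this case $\mathcal U(A)$ is the completed enveloping algebra of $\widehat{\mathfrak a}$ at level $\kappa$.

### The twisted affine Yangian

Guay's affine Yangian $Y$ has generators $x^\pm_{i,r},h_{i,r}$, with $i\in\mathbb Z/n$ and $r\ge0$. They satisfy the Serre relations and
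$$[h_{i,r},h_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}h_{i,r+s},\qquad [h_{i,0},x^\pm_{j,s}]=\pm a_{ij}x^\pm_{j,s},$$
$$[g_{i,r+1},x^\pm_{j,s}]-[g_{i,r},x^\pm_{j,s+1}]=\pm a_{ij}\tfrac\hbar2\{g_{i,r},x^\pm_{j,s}\}-m_{ij}\tfrac{\varepsilon_1-\varepsilon_2}2[g_{i,r},x^\pm_{j,s}]\qquad(g=h,\ x^\pm).$$
Here $(a_{ij})$ is the Cartan matrix of $\widehat{\mathfrak{sl}}_n$, $m_{i,i\mp1}=\pm1$, and $m_{ij}=0$ otherwise. This sign convention is that of [K]. The opposite one, printed in [U1], gives an isomorphic $TY$ (Remark 1).

The generators $x^\pm_{0,r}$ have degree $\pm1$ and the others have degree $0$. Those with $r=0$ generate $U(\widehat{\mathfrak{sl}}_n)$. We write $x[s]$ for the loop elements of $\widehat{\mathfrak{sl}}_n$ and $c$ for its central element.

Let $\sum^+$ run over the triples $(a,b,s)$ with $a>b$, $s\ge0$, or with $a<b$, $s\ge1$. The corresponding $E_{ba}[s]$ are the positive real root vectors. For $1\le i<n$, write $h_i=\operatorname{diag}(\eta_1,\dots,\eta_n)$ and $F_{ab}=E_{ab}-E_{ab}^*$. In the completion of $Y$, set
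$$J_i=h_{i,1}-\tfrac\hbar2h_{i,0}^2+\tfrac\hbar2{\sum}^+(\eta_b-\eta_a)E_{ab}[-s]E_{ba}[s],$$
$$C={\sum}^+F_{ab}[-s]F_{ba}[s],\qquad B_i=J_i-J_{n-i}+\tfrac\hbar8\,[C,y_i[0]].$$
By definition [U1], $TY$ is the closed subalgebra generated by $\widehat{\mathfrak k}$ and $B_1,\dots,B_{n-1}$.

**(Q1) Coproduct** ([G], [GNW]; see also [KU, Theorem 7.1], where the factors are reversed). There is a homomorphism $\Delta$ from $Y$ to the completion of $Y\otimes Y$ for which $\widehat{\mathfrak{sl}}_n$ is primitive and
$$\Delta h_{i,1}=h_{i,1}\otimes1+1\otimes h_{i,1}+\hbar\, h_{i,0}\otimes h_{i,0}-\hbar{\sum}^+(\eta_b-\eta_a)E_{ab}[-s]\otimes E_{ba}[s].$$

**(Q2) Evaluation** ([G], [K, Theorem 3.8]). Give $\mathfrak{gl}_n$ the form
$$\kappa(x,y)=\alpha\operatorname{tr}xy+\operatorname{tr}x\operatorname{tr}y.\tag{2}$$
Since $\hbar\alpha=-n\varepsilon_1$, for each $\xi\in\mathbb C$ there is a homomorphism $\operatorname{ev}_\xi\colon Y\to\mathcal U(V^\kappa(\mathfrak{gl}_n))$ with $x[s]\mapsto x[s]$, $c\mapsto\alpha$ and, for $1\le i<n$,
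$$h_{i,1}\mapsto\big(\xi-(i-\tfrac n2)\varepsilon_1\big)h_i[0]-\hbar E_{ii}[0]E_{i+1,i+1}[0]+\hbar\sum_a\eta_a\Big(\sum_{b\le i,\ s\ge0}+\sum_{b>i,\ s\ge1}\Big)E_{ab}[-s]E_{ba}[s].$$
Our $\xi$ is a translate of the usual evaluation parameter.

### The W-algebra

Index a basis of $\mathbb C^l$ by $1-m\le r\le m$, and give it the symplectic form with matrix $((-1)^r\delta_{r+p,1})_{r,p}$. The product form on $\mathbb C^l\otimes\mathbb C^n$ is symmetric. Let $\mathfrak g=\mathfrak{so}(nl)$ be its Lie algebra, with $(u|v)=\frac12\operatorname{tr}uv$.

Let $f_l$ be the shift $r\mapsto r+1$ on $\mathbb C^l$, and let $f=f_l\otimes1$. The Dynkin grading gives the $n\times n$ block in position $(r,p)$ degree $p-r$. We have $[f,\mathfrak g_0]=\mathfrak g_{-1}$. The centraliser of $f$ has the components
$$\mathfrak g^f_{-j}=f_l^{\,j}\otimes\mathfrak k\quad(j\text{ even}),\qquad \mathfrak g^f_{-j}=f_l^{\,j}\otimes\mathfrak p\quad(j\text{ odd}),\qquad 0\le j<l.\tag{3}$$

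The subalgebra $\mathfrak g_0$ consists of the block diagonal matrices $(X_r)$ with $X_{1-r}=-X_r^*$. The blocks $X_1,\dots,X_m$ identify it with $\mathfrak{gl}_n^{\oplus m}$. Write $x^{(r)}$ for $x$ in the $r$-th summand, and $\tilde x=\sum_{r=1}^mx^{(r)}$.

Put $\mathfrak b=\mathfrak g_{\le0}$. Using $(\cdot|\cdot)$, we regard $S(\mathfrak b)$ as the polynomial functions on $\mathfrak g_{\ge0}$, and $S(\mathfrak g_0)$ as those on $\mathfrak g_0$. Thus $x^{(r)}$ is the function $\operatorname{tr}xX_r$.

On $\mathfrak b$, let $\kappa=k(\cdot|\cdot)+\frac12(\mathrm{Kill}_{\mathfrak g}-\mathrm{Kill}_{\mathfrak g_0})$, with $\mathfrak g_{<0}$ in its kernel. Since $\mathrm{Kill}_{\mathfrak g}=2(nl-2)(\cdot|\cdot)$, the restriction of $\kappa$ to $\mathfrak g_0$ is the orthogonal sum of $m$ copies of (2).

**(Q3) Structure of $W$** (Kac–Wakimoto [KW, (2.5), (2.6), (4.5), Theorem 4.1]). The algebra $V^\kappa(\mathfrak b)$ lies in a vertex superalgebra freely generated by $\mathfrak b$ and by odd vectors $\psi_v$, linear in $v\in\mathfrak g_{<0}$. For $v\in\mathfrak g_{-j}$, the weights are $|v|=j+1$ and $|\psi_v|=j$. We have $W=V^\kappa(\mathfrak b)\cap\ker d$, where $d$ is a weight-preserving odd derivation with
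$$dv=\psi_{[f,v]}+\sum_\beta(\psi_{u^\beta})_{(-1)}[u_\beta,v]_{\mathfrak b}+\partial\psi_{\gamma(v)}\qquad(v\in\mathfrak b).\tag{4}$$
Here $u_\beta$ and $u^\beta$ are dual bases of $\mathfrak g_{>0}$ and $\mathfrak g_{<0}$, and the subscript $\mathfrak b$ denotes projection. The map $\gamma\colon\mathfrak b\to\mathfrak g_{<0}$ is linear and preserves degree; we do not need its formula.

If $v_i\in\mathfrak g^f_{-j_i}$ form a basis of $\mathfrak g^f$, then $W$ is strongly generated by vectors $w_i$ of weight $j_i+1$ with
$$\bar w_i\in v_i+S\Big(\bigoplus_{0\le j<j_i}\mathfrak g_{-j}\Big).\tag{5}$$

We record two consequences of (4). First, $dx=\psi_{[f,x]}$ for $x\in\mathfrak g_0$, so $W_1=\tilde{\mathfrak k}$. Second, regard $\bar\psi_v$ as the function $(v|\varphi)$ of $\varphi\in\mathfrak g_{>0}$. Then, for $a\in V^\kappa(\mathfrak b)$ and $Z\in\mathfrak g_{\ge0}$,
$$\overline{da}\,(Z,\varphi)=\text{the derivative of $\bar a$ at $Z$ in the direction }[Z-f,\varphi].\tag{6}$$
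Indeed, both sides are derivations in $\bar a$, and they agree on $\mathfrak b$.

Put $V=V^\kappa(\mathfrak g_0)\subset V^\kappa(\mathfrak b)$. The projection $\mathfrak b\to\mathfrak g_0$ induces the *Miura map* $\mu\colon W\to V$, which on symbols is restriction to $\mathfrak g_0$. We also write $\mu$ for the induced map $\mathcal U(W)\to\mathcal U(V)$.

Finally, lift $q\in S^2(\mathfrak g_0)$ to $\langle q\rangle\in V_2$ by $\langle uv\rangle=\frac12(u_{(-1)}v+v_{(-1)}u)$. This lift is $\mathfrak g_0$-equivariant, and
$$\langle uv\rangle[0]=\tfrac12\{u[0],v[0]\}+\sum_{s\ge1}\big(u[-s]v[s]+v[-s]u[s]\big).\tag{7}$$

## 3. Generation in weights one and two

Let $z=\sum_{r=1}^mz_r1^{(r)}$ be a point of the centre $\mathfrak z$ of $\mathfrak g_0$. Call $z$ *regular* if $z_1^2,\dots,z_m^2$ are distinct and nonzero. For $a\in V$, let $\nabla_za\in\mathfrak g_0$ be the gradient of the function $\bar a$ at $z$. For $a\in W$, put $\nabla_za=\nabla_z\mu(a)$.

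**Lemma 1.** *For all $a,b\in V$ and $z\in\mathfrak z$,*
$$\nabla_z(a_{(0)}b)=[\nabla_za,\nabla_zb],\qquad \overline{a_{(1)}b}\,(z)=\kappa(\nabla_za,\nabla_zb).$$

*Proof.* The linear form $(\cdot|z)$ vanishes on $[\mathfrak g_0,\mathfrak g_0]$. Hence $x\mapsto x+(x|z)|0\rangle$ defines a vertex algebra automorphism $\tau$ of $V$. It adds $(x|z)$ to $x[-1]$ and fixes the other modes of $x$. Applying it to PBW monomials gives
$$\tau(a)=\bar a(z)|0\rangle+\nabla_za+(\text{terms of weight}\ge2).$$
The vacuum contributes nothing to $(0)$- and $(1)$-products, and $|u_{(j)}v|=|u|+|v|-j-1$. The two formulas are therefore the weight $1$ part of $\tau(a_{(0)}b)=\tau(a)_{(0)}\tau(b)$ and the weight $0$ part of $\tau(a_{(1)}b)=\tau(a)_{(1)}\tau(b)$. ∎

For $y\in\mathfrak p$, define a quadratic function on $\mathfrak g_0$ by
$$q_y=\tfrac12\operatorname{tr}y\Big(\sum_rX_r^2-\sum_{r<p}[X_r,X_p]\Big)=\operatorname{tr}y\big(\tfrac12e_1^2-e_2\big).$$
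Here $e_1=\sum_rX_r$ and $e_2=\sum_{r<p}X_rX_p$, and the sums run over all $l$ blocks.

Put $X=X_1+\dots+X_m$. Using $X_{1-r}=-X_r^*$ and $\operatorname{tr}yM^*=\operatorname{tr}yM$, we get
$$q_y=\operatorname{tr}y\Big(\sum_{r=1}^mX_r^2-\sum_{1\le r<p\le m}[X_r,X_p]+\tfrac12[X^*,X]\Big).\tag{8}$$

**Lemma 2.** *There is a $\mathfrak k$-equivariant linear map $G\colon\mathfrak p\to W_2$ such that $\mu G(y)$ has symbol $q_y$. Moreover, there are constants $c_1,\dots,c_m$ with*
$$\mu G(y)=\langle q_y\rangle-\sum_{r=1}^mc_r\,\partial y^{(r)}\qquad\text{for all }y\in\mathfrak m.$$

*Proof.* Write $\delta$ for the derivative in (6). Let $\varphi_r$ be the $(r,r+1)$ block of $\varphi$, with $\varphi_{-m}=\varphi_m=0$. Then $\delta X_r=\varphi_r-\varphi_{r-1}$. Telescoping gives
$$\delta e_1=0,\qquad \delta e_2=\sum_r(\varphi_rX_{r+1}-X_r\varphi_r).$$
The element $v_y=2f_l\otimes y$ commutes with $f$, so
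$$\delta v_y=(v_y|[Z,\varphi])=\operatorname{tr}y\sum_r(X_r\varphi_r-\varphi_rX_{r+1})=\delta q_y .$$
Thus $d(\langle q_y\rangle-v_y)$ has zero symbol. It has weight $2$ and is linear in $\psi$, so it equals $\partial\psi_v$ for some $v\in\mathfrak g_{-1}$. Write $v=[f,x]$ with $x\in\mathfrak g_0$. Then $\langle q_y\rangle-v_y-\partial x\in W$.

The pairs $(y,x)$ with this last property form a $\mathfrak k$-submodule of $\mathfrak p\oplus\mathfrak g_0$, and we have shown that it projects onto $\mathfrak p$. Choose an equivariant section $y\mapsto(y,x(y))$ and put $G(y)=\langle q_y\rangle-v_y-\partial x(y)$. Since $\mathfrak m$ occurs once in $\mathfrak{gl}_n$, Schur's lemma gives $x(y)=\sum_rc_ry^{(r)}$ for $y\in\mathfrak m$. ∎

**Proposition 3.** *If $\alpha\ne0$, then $\tilde{\mathfrak k}$ and $G(\mathfrak m)$ generate the vertex algebra $W$.*

*Proof.* Let $A$ be the subalgebra they generate. For $x\in\mathfrak{gl}_n$, abbreviate $xz^j=\sum_rz_r^jx^{(r)}$, and set
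$$L_j=\{x\in\mathfrak{gl}_n:\ \text{some }a\in A_{j+1}\text{ has }\nabla_za=xz^j\text{ for all }z\in\mathfrak z\}.$$
Clearly $\mathfrak k\subset L_0$. The commutators in (8) vanish to second order at scalar matrices, so $\nabla_zG(y)=2yz$ and $\mathfrak m\subset L_1$. Lemma 1 gives $[L_i,L_j]\subset L_{i+j}$. Hence $L_j\supset\mathfrak k$ for even $j$, and $L_j\supset\mathfrak m$ for odd $j$.

Let $j$ be odd, and take $y\in\mathfrak m$ with $\operatorname{tr}y^2=1$. Choose $a\in A_2$ and $b\in A_{j+1}$ with gradients $yz$ and $yz^j$. By Lemma 1, the vector $o_j=a_{(1)}b\in A_{j+1}$ satisfies $\bar o_j(z)=\alpha\sum_rz_r^{j+1}$. Differentiating along $\mathfrak z$ gives
$$\nabla_zo_j\equiv\frac{\alpha(j+1)}{n}\,1z^j\pmod{\mathfrak{sl}_n^{\oplus m}}.$$

Now form a family of vectors in $A$ as follows, with $0\le j<l$.

- For even $j$, take vectors of weight $j+1$ with gradients $xz^j$, where $x$ runs over a basis of $\mathfrak k$.
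- For odd $j$, do the same with a basis of $\mathfrak m$, and add $o_j$.

By (3), this family has the same weights, with multiplicity, as the $w_i$.

Take $z$ regular. The two $m\times m$ matrices $(z_r^j)_{r,\ j\text{ even}}$ and $(z_r^j)_{r,\ j\text{ odd}}$ are invertible by Vandermonde's formula. Since $\alpha\ne0$, the gradients of our family form a basis of $\mathfrak g_0$. By the Jacobian criterion, its symbols are algebraically independent in $R_V$, and hence in $R_W$.

The algebra $R_W$ is generated by the $\bar w_i$. Counting monomials in each weight shows that our symbols also generate it. Thus $W=A+W_{(-2)}W$. Since $a_{(-2)}b$ has larger weight than both $a$ and $b$, induction on weight gives $A=W$. ∎

## 4. The Miura map on enveloping algebras

**Proposition 4.** *For every $k$, the map $\mu\colon\mathcal U(W)\to\mathcal U(V)$ is, in each degree, a homeomorphism onto a closed subspace.*

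*Proof.* Both algebras are complete and Hausdorff in each degree. It therefore suffices to show that $\mathcal U(W)/I_N\to\mathcal U(V)/I_N$ is injective for all $N\geq1$. Fix a regular $z$.

*Step 1: the vectors $x_i=\nabla_zw_i$ form a basis of $\mathfrak g_0$.* This is the infinitesimal form of the usual proof that the Miura map is injective; compare [A, Theorem 5.17].

By (5), the differentials of the $\bar w_i$ at $z$ are linearly independent elements of $\mathfrak b$. Their $\mathfrak g_0$-components are the $x_i$. Suppose a linear combination $v$ of these differentials lies in $\mathfrak g_{<0}$. By (6), $(v|[z-f,\mathfrak g_{>0}])=0$, so $[z-f,v]=0$. Now $\operatorname{ad}z$ is invertible on $\mathfrak g_{<0}$ and preserves degree, while $\operatorname{ad}f$ lowers degree. Hence $v=0$.

So the $x_i$ are independent. By (3), there are $mn^2=\dim\mathfrak g_0$ of them.

*Step 2: a spanning set.* Call a word $w_{i_1}[s_1]\cdots w_{i_\nu}[s_\nu]$ *admissible* if $(s_1,i_1)\le\dots\le(s_\nu,i_\nu)$ lexicographically and the positive $s_j$ have sum less than $N$.

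Admissible words span $\mathcal U(W)/I_N$, by the standard argument. On each vector of this module, the series for a mode of a normally ordered product is a finite sum. By strong generation, a mode of $a\in W$ therefore acts on that vector as a combination of words of total weight $\sum_j|w_{i_j}|\le|a|$. By (1), commutators lower total weight, so by induction words can be put in order. An ordered word that is not admissible lies in $I_N$.

By Step 1 and the PBW theorem, the admissible words in the $x_i[s]$ form a basis of $\mathcal U(V)/I_N$.

*Step 3: independence.* We use the large-momentum limit familiar from free field realisations. For $t\in\mathbb C$, the rule
$$x[s]\mapsto x[s]+t\,\delta_{s,0}(x|z)$$
defines an automorphism $\sigma_t$ of $\mathcal U(V)$ that preserves $I_N$. It adds $t(x|z)\zeta^{-1}$ to the current $x(\zeta)$.

The field of $\mu(w_i)$ is a sum of normally ordered products of at most $|w_i|$ currents and derivatives of currents. The products with exactly $|w_i|$ factors contain no derivatives and make up the symbol. Expanding in $t$, we obtain scalar polynomials $p_{i,s}$ such that
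$$\sigma_t\Big(t^{1-|w_i|}\big(\mu(w_i[s])-p_{i,s}(t)\big)\Big)\in x_i[s]+t^{-1}\,\mathcal U(V)[t^{-1}].\tag{9}$$

Let $M$ be a finite set of admissible words, closed under deleting letters. In each word of $M$, replace every letter by the left side of (9). The resulting $|M|$ elements lie in $\sigma_t(\operatorname{span}\mu(M))$. They are polynomials in $t^{-1}$ whose constant terms are independent modulo $I_N$. So they are themselves independent modulo $I_N$ for generic $t$.

Hence $\operatorname{span}\mu(M)$ has dimension $|M|$ modulo $I_N$. Thus $\mu$ sends the spanning set of Step 2 to a linearly independent family. ∎

## 5. The images of the generators

With $c_r$ as in Lemma 2, put $\xi_r=\hbar c_r/2$. Let $\Delta^{(m)}$ be the iterated coproduct with $m$ factors. Then
$$\Psi=(\operatorname{ev}_{\xi_1}\otimes\dots\otimes\operatorname{ev}_{\xi_m})\circ\Delta^{(m)}$$
is a continuous, degree-preserving homomorphism from the completion of $Y$ to $\mathcal U(V)$. It sends $x[s]$ to $\tilde x[s]$ and $c$ to $m\alpha$.

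**Lemma 5.** *With $\lambda_i=(i-\frac n2)(\frac\hbar2-\varepsilon_1)$,*
$$\Psi(B_i)=\mu\Big(\tfrac\hbar2\,G(y_i)[0]+\lambda_i(\tilde h_i+\tilde h_{n-i})[0]\Big).$$

*Proof.* We first evaluate $J_i$ in one factor. For $a\ne b$, let $P_{ab}$ be the sum of $E_{ab}[-s]E_{ba}[s]$ over the $s$ allowed in $\sum^+$. Let $P_{aa}=\frac12\langle E_{aa}E_{aa}\rangle[0]$. Then (Q2) reads
$$\operatorname{ev}_\xi\big(h_{i,1}-\tfrac\hbar2h_{i,0}^2\big)=\big(\xi-(i-\tfrac n2)\varepsilon_1\big)h_i[0]+\hbar\sum_{a,b}\eta_aP_{ab}.$$
Adding the last term of $J_i$ changes the final sum into $\frac\hbar2\sum_{a,b}\eta_a(P_{ab}+P_{ba})$. By (7),
$$P_{ab}+P_{ba}=\langle E_{ab}E_{ba}\rangle[0]+\tfrac12\operatorname{sgn}(a-b)(E_{aa}-E_{bb})[0],$$
where products inside $\langle\ \rangle$ are taken in the symmetric algebra. Also $\sum_{a,b}\eta_a\operatorname{sgn}(a-b)(E_{aa}-E_{bb})=(2i-n)h_i$. Therefore
$$\operatorname{ev}_\xi(J_i)=(\xi+\lambda_i)h_i[0]+\tfrac\hbar2\sum_{a,b}\eta_a\langle E_{ab}E_{ba}\rangle[0].$$

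Next, (Q1) gives
$$\Delta J_i=J_i\otimes1+1\otimes J_i+\tfrac\hbar2\sum_{a,b}\sum_{s\in\mathbb Z}(\eta_a-\eta_b)E_{ab}[-s]\otimes E_{ba}[s].$$
Since $E_{ab}^{(r)}$ is the function $(X_r)_{ba}$, the last two formulas yield
$$\Psi(J_i)=\sum_{r=1}^m(\xi_r+\lambda_i)h_i^{(r)}[0]+\tfrac\hbar2\Big\langle\operatorname{tr}h_i\Big(\sum_{r=1}^mX_r^2-\sum_{1\le r<p\le m}[X_r,X_p]\Big)\Big\rangle[0].\tag{10}$$

It remains to treat $C$. Write $y=y_i$. The element $\tilde F_{ab}$ is the function $(X-X^*)_{ba}$. By (7), $\Psi(C)$ differs from $\frac12\langle\operatorname{tr}(X-X^*)^2\rangle[0]$ by terms involving only modes of diagonal matrices. These terms commute with $\tilde y[0]$.

On functions, the bracket $[\,\cdot\,,\tilde y]$ is the derivation $X_r\mapsto[y,X_r]$, $1\le r\le m$. It sends $X-X^*$ to $[y,X+X^*]$, and hence sends $\operatorname{tr}(X-X^*)^2$ to $4\operatorname{tr}y[X^*,X]$. So
$$\Psi\big(\tfrac\hbar8[C,y[0]]\big)=\tfrac\hbar2\big\langle\tfrac12\operatorname{tr}y[X^*,X]\big\rangle[0].\tag{11}$$

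Combining (8), (10), (11) and $\lambda_{n-i}=-\lambda_i$, we obtain
$$\Psi(B_i)=\tfrac\hbar2\Big(\langle q_y\rangle[0]+\sum_rc_ry^{(r)}[0]\Big)+\lambda_i(\tilde h_i+\tilde h_{n-i})[0].$$
Since $(\partial x)[0]=-x[0]$ for $x\in\mathfrak g_0$, Lemma 2 finishes the proof. ∎

## 6. Proof of the theorem

**Existence.** By Lemma 5 and $W_1=\tilde{\mathfrak k}$, the map $\Psi$ sends the topological generators of $TY$ into $\mu(\mathcal U(W))$. By Proposition 4 this subalgebra is closed, and
$$\Phi=\mu^{-1}\circ\Psi|_{TY}$$
is a well-defined continuous homomorphism.

**The image is dense when $\hbar\alpha\ne0$.** Let $D$ be the closure of $\Phi(TY)$. The homogeneous vectors of $W$ all of whose modes lie in $D$ span a vertex subalgebra $A$. It contains $W_0$ and $W_1$.

By Lemma 5, $G(y_1)[0]\in D$. For $x\in\mathfrak k$ and $s\in\mathbb Z$, formula (1) gives
$$[\tilde x[s],G(y_1)[0]]=G([x,y_1])[s]+(\text{modes of vectors in }W_0\oplus W_1).$$
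Hence $G([\mathfrak k,y_1])\subset A$. Since $y_1\ne0$, the $\mathfrak k$-submodule $\{y\in\mathfrak m:G(y)\in A\}$ is nonzero, so it equals $\mathfrak m$. Proposition 3 gives $A=W$, and so $D=\mathcal U(W)$.

**Density implies surjectivity.** Fix a degree $e$ and put $T_N=\sum_{r\ge N}TY_{e-r}TY_r$. The image of $\Phi$ is dense in every degree, so $\Phi(T_N)$ is dense in $I_N\cap\mathcal U(W)_e$.

Given $u\in\mathcal U(W)_e$, we can therefore choose $b_0\in TY_e$, and then $b_N\in T_N$ for $N\ge1$, such that
$$u-\Phi(b_0+\dots+b_N)\in I_{N+1}\qquad\text{for all }N\ge0.$$
The series $\sum_Nb_N$ converges in $TY$, and $\Phi$ maps its sum to $u$.

**Failure when $\alpha=0$.** In this case $\mathfrak{sl}_n^{\oplus m}$ lies in the kernel of $\kappa$. So the projection $\mathfrak g_0\to\mathfrak z$ gives a homomorphism $\pi\colon W\to V\to V^\kappa(\mathfrak z)$. It kills $\tilde{\mathfrak k}$, and hence also $G(\mathfrak m)=\tilde{\mathfrak k}_{(0)}G(\mathfrak m)$. By Lemma 5, $\Phi(TY)$ acts on $V^\kappa(\mathfrak z)$ by scalars.

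However, $G(1)[-2]$ sends the vacuum to $\pi G(1)$, a vector of weight $2$ with nonzero symbol $n\sum_rz_r^2$. So $G(1)[-2]\notin\Phi(TY)$. ∎

## 7. Two remarks

**Remark 1 (the sign of $m_{ij}$).** Send $h_{i,r}$ to $h_{-i,r}$. Send $x^\pm_{i,r}$ to $x^\pm_{-i,r}$ if $i\in\{0,n/2\}$, and to $-x^\pm_{-i,r}$ otherwise. This is a graded isomorphism between the Yangians defined with $m_{ij}$ and with $-m_{ij}$.

On $\widehat{\mathfrak{sl}}_n$ it is $x[s]\mapsto-x^*[s]$. So it fixes $\widehat{\mathfrak k}$ and $C$, sends $J_i$ to $J_{n-i}$, and sends $B_i$ to $-B_i$. The theorem therefore holds in both conventions.

**Remark 2 (the evaluation parameters).** The proof does not need the values of the $c_r$, but they can be recovered. For $x\in\mathfrak k$ and $y\in\mathfrak m$, apply to (8) the formula
$$\tilde x_{(1)}\langle uv\rangle=\kappa(\tilde x,u)v+\kappa(\tilde x,v)u+\tfrac12\big([[\tilde x,u],v]+[[\tilde x,v],u]\big).$$
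The $\kappa$-terms give $\alpha\{x,y\}+(2r-1)\alpha[x,y]$ in the $r$-th summand. By the identities $\sum_{a,b} E_{ab}ME_{ba}=(\operatorname{tr}M)1$ and $\sum_{a,b} E_{ab}^*ME_{ba}=-M^*$, the double commutators give $\frac n2\{x,y\}+[x,y]$. Thus
$$\tilde x_{(1)}\mu G(y)=\sum_{r=1}^m\Big((\alpha+\tfrac n2)\{x,y\}+\big((2r-1)\alpha+1-c_r\big)[x,y]\Big)^{(r)}.$$
This vector lies in $W_1=\tilde{\mathfrak k}$, while $\{x,y\}\in\mathfrak k$ and $[x,y]\in\mathfrak m$. Hence $c_r=(2r-1)\alpha+1$. The resulting $\xi_r$ agree with the parameters in [U1] up to a common shift.
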